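\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fix}{\mathsf{fix}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Derangements avoiding a decreasing pattern]{Derangements and $k$-arrangements avoiding a decreasing pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count permutations with no decreasing subsequence of length $d+1$ by their fixed points. For the pattern $4321$ we obtain an exact formula. It shows that the $4321$-avoiding derangements are counted by a P-recursive sequence, and that their proportion among all $4321$-avoiding permutations of length $n$ is asymptotic to $5\cdot3^{11}/n^3$. For every $d\ge2$, the number of derangements is shown to be asymptotic to $c\,d^{2n}n^{-\alpha}$, where $\alpha$ is determined by the harmonic functions of explicit cones. The proofs rest on a labelling of the slots into which fixed points can be inserted.
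\end{abstract}

\maketitle

\section{Introduction}

Robertson, Saracino and Zeilberger~\cite{rsz} began the enumeration of pattern avoiding permutations by fixed points, showing among other things that the $321$-avoiding derangements are counted by the Fine numbers. Their work and that of Elizalde~\cite{eli} concern patterns of length $3$. To our knowledge, neither a formula nor an asymptotic equivalent has been found for the derangements avoiding any single longer pattern. This includes the monotone patterns, whose ordinary enumeration goes back to Regev~\cite{reg} and Gessel~\cite{ges}. Vatter~\cite[Sec.~4]{vat} recently listed the enumeration of derangements in permutation classes among the open problems of the area, and asked for which classes their proportion converges~\cite[Question~4.3]{vat}. In this paper we solve the enumeration problem exactly for $4321$, and asymptotically for every decreasing pattern.

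Let $\Sn_n$ be the set of permutations of $[n]:=\{1,\ldots,n\}$, and let $\fix(\pi)$ be the number of fixed points of $\pi$. For $d\ge2$ put $\delta_d:=(d+1)d\cdots21$. Let $\Sn_n(\delta_d)$ be the set of $\pi\in\Sn_n$ with no decreasing subsequence of length $d+1$, and define
$$
A_{n,d}(q):=\sum_{\pi\in\Sn_n(\delta_d)}q^{\fix(\pi)}.
$$
Thus $A_{n,d}(0)$ counts the $\delta_d$-avoiding derangements. More generally, a \emph{$k$-arrangement}~\cite{bs} is a permutation whose fixed points are colored with $k$ colors, and $A_{n,d}(k)$ counts the $k$-arrangements whose base permutation avoids $\delta_d$.

To state the first result, put $v:=q-1$ and
\begin{align*}
D&:=(1-X)(1-XY)(1-X^2Y)(1-Y)(1-X^3Y)(1-X^3Y^2),\\
G_1&:=(1+XY)(1-X^3Y)-vX^2Y,\\
G_2&:=(1+X^2Y)(1-Y)-vXY,\\
G_3&:=(1+X)(1-X^3Y^2)-vX^2Y,\\
\Omega&:=\frac{\bigl((1+X)(1+XY)(1+X^2Y)-vX^2Y\bigr)\,D}{G_1G_2G_3}.
\end{align*}
We regard $\Omega$ as a power series in $X$ and $Y$.

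\begin{theorem}\label{th:exact}
For $n\ge0$, the $4321$-avoiding permutations satisfy
\begin{equation}\label{eq:exact}
A_{n,3}(q)=[X^{2n}Y^n]\,(1+X+X^2Y)^n(1+XY+X^2Y)^n\,\Omega.
\end{equation}
Consequently, $A_{n,3}(q)$ is P-recursive in $n$ for every $q$. In particular, so is the number of $4321$-avoiding derangements.
\end{theorem}

For $n=0,1,2,\ldots$, the numbers of these derangements are
$$1,\ 0,\ 1,\ 2,\ 8,\ 34,\ 163,\ 842,\ 4616,\ \ldots.$$

\begin{theorem}\label{th:const}
For fixed $0\le q<1$, as $n\to\infty$,
$$
\frac{A_{n,3}(q)}{|\Sn_n(4321)|}\sim\frac{5\cdot3^7\,(9-q)^2}{(1-q)^6\,n^3}.
$$
In particular, the number of $4321$-avoiding derangements of $[n]$ is asymptotic to
$$
\frac{5\cdot3^{15}\sqrt3}{16\pi}\cdot\frac{9^n}{n^7}.
$$
\end{theorem}

For longer patterns, consider in $H:=\{x\in\R^d:x_1+\cdots+x_d=0\}$ the cones
$$
K_j:=\{x\in H: x_1>\cdots>x_j>0>x_{j+1}>\cdots>x_d\},\qquad 1\le j\le d-1.
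$$
Up to a scalar, $K_j$ carries a unique positive homogeneous harmonic function vanishing on its boundary. Let $p(K_j)$ be the degree of this function, and put $p_d:=\min_jp(K_j)$. For $d\ge3$, the number $p(K_j)\bigl(p(K_j)+d-3\bigr)$ is the first Dirichlet eigenvalue of the trace of $K_j$ on the unit sphere. We have $p_2=1$ and $p_3=6$, since the cones are then a half-line and two wedges of angle $\pi/6$, respectively.

\begin{theorem}\label{th:all}
For every $d\ge2$ and $0\le q<1$ there is a constant $c_d(q)>0$ such that
$$
A_{n,d}(q)\sim c_d(q)\,d^{2n}\,n^{-p_d-(d-1)/2}.
$$
\end{theorem}

Regev~\cite{reg} proved that $|\Sn_n(\delta_d)|$ is asymptotic to a constant times $d^{2n}n^{-(d^2-1)/2}$. Hence the proportion of derangements in $\Sn_n(\delta_d)$ is asymptotic to a constant times $n^{\binom d2-p_d}$. The cone $x_1>\cdots>x_d$ has degree $\binom d2$, and for $d\ge3$ it strictly contains every $K_j$. So $p_d>\binom d2$ by strict monotonicity of the first eigenvalue, and the proportion tends to $0$. For $d\ge4$ we have no closed form for $p_d$ or $c_d(q)$.

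With two or more colors, the exponential growth rate itself changes.

\begin{proposition}\label{pr:growth}
For $d\ge3$ and $q>1$,
$$
\lim_{n\to\infty}A_{n,d}(q)^{1/n}\ge(d-1)^2+1+\sqrt{4(d-1)^2+(q-1)^2}>d^2.
$$
The first inequality is an equality when $d=3$.
\end{proposition}

So the growth rate has a phase transition at $q=1$ for all $d\ge3$. For $321$ the transition is at $q=3$, as found by Chelikavada and Panzo~\cite{cp}. Limit laws for fixed points were obtained by Hoffman, Rizzolo and Slivken~\cite{hrs1,hrs2} for patterns of length $3$, and by Miner, Rizzolo and Slivken~\cite{mrs} and Park and Rizzolo~\cite{pr} for pattern avoiding involutions. The scaling limit of $\Sn_n(\delta_d)$ was found in~\cite{hrs3} through an approximate coupling with a walk in a cone. That coupling describes typical permutations, whereas derangements are rare, so we need an exact encoding.

Our starting point is an idea of Fu, Han and Lin~\cite{fhl}. They build a $k$-arrangement by inserting blocks of fixed points into the slots of a smaller object, and classify the slots so that the effect of an insertion depends only on the type of the slot. They apply this to descents, and to patterns of length $3$ in two words associated with a $k$-arrangement. We apply it to long patterns in the permutation itself, where the type of a slot becomes a vector in $\Z^d$.

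Section~\ref{sec:slots} constructs these labels and turns $A_{n,d}(q)$ into a weighted count of walks. In Section~\ref{sec:4321} we solve the walk model for $d=3$ and prove Theorems~\ref{th:exact} and~\ref{th:const}. Theorem~\ref{th:all} and Proposition~\ref{pr:growth} are proved in Section~\ref{sec:long}.

\section{Construction of the slot labels}\label{sec:slots}

Let $\pi\in\Sn_n(\delta_d)$ and $0\le i,j\le n$. We use two Robinson--Schensted shapes:
\begin{itemize}
\item $\lambda(i,j)$, the shape of the subword of $\pi(1)\cdots\pi(i)$ formed by the letters $>j$;
\item $\mu(i,j)$, the shape of the subword of $\pi(i+1)\cdots\pi(n)$ formed by the letters $\le j$.
\end{itemize}
The number of rows $\ell(\cdot)$ of a shape is the length of a longest decreasing subsequence. Decreasing subsequences of the two subwords can be concatenated, so $\ell(\lambda)+\ell(\mu)\le d$. We may therefore define the weakly decreasing vector
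$$
\kappa(i,j):=(\lambda_1,\lambda_2,\ldots,0,\ldots,0,\ldots,-\mu_2,-\mu_1)\in\Z^d.
$$
Its entries sum to $i-j$. The \emph{$i$-th slot} of $\pi$ is the gap after position $i$, for $0\le i\le n$, and its \emph{label} is $\kappa(i,i)$.

A decreasing subsequence contains at most one fixed point. The longest one through a new fixed point in slot $i$ has length $\ell(\lambda(i,i))+\ell(\mu(i,i))+1$. This gives the classification of slots that we need.

\begin{observation}\label{ob:slot}
Inserting a nonempty block of fixed points into a slot preserves avoidance of $\delta_d$ if and only if the label of the slot has a zero entry.
\end{observation}

Let $L$ be the set of weakly decreasing vectors in $\Z^d\cap H$, and let $e_1,\ldots,e_d$ be the unit vectors. A \emph{step} $(a,b)\in[d]^2$ leads from $\kappa$ to $\kappa+e_a-e_b$. It is \emph{legal} at $\kappa\in L$ if both $\kappa+e_a$ and $\kappa+e_a-e_b$ are weakly decreasing. It is \emph{idle} if, in addition, $a=b$ and $\kappa_a=0$. There is exactly one idle step at $\kappa$ if $\kappa$ has a zero entry, and none otherwise.

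Walks of legal steps are Stembridge's alternating tableaux~\cite{ste}. Their encoding of permutations by growth diagrams is essentially that of Pfannerer, Rubey and Westbury~\cite{prw}, who also use van Leeuwen's rule~\eqref{eq:sort} below. A related encoding was given by Burrill, Mishna and Post~\cite{bmp}. We include a proof because we must follow the pattern and the fixed points together.

\begin{lemma}\label{le:bij}
The map sending $\pi$ to the sequence
$$\kappa(0,0),\ \kappa(1,0),\ \kappa(1,1),\ \kappa(2,1),\ \ldots,\ \kappa(n,n)$$
is a bijection from $\Sn_n(\delta_d)$ to the walks of $n$ legal steps from $0$ to $0$. Moreover, $\pi(i)=i$ if and only if the $i$-th step is idle.
\end{lemma}

\begin{proof}
On passing from $(i-1,j)$ to $(i,j)$, the shape $\lambda$ gains a box if $\pi(i)>j$, and otherwise $\mu$ loses a box. Hence exactly one entry of $\kappa$ is raised by $1$, and
\begin{equation}\label{eq:edge}
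\pi(i)>j\iff\text{the entry of $\kappa(i-1,j)$ that is raised is nonnegative}.
\end{equation}
Likewise, one entry is lowered by $1$ on passing from $(i,j-1)$ to $(i,j)$. So the sequence is a walk of legal steps.

Consider the cell with corners $NW=(i-1,j)$, $NE=(i,j)$, $SW=(i-1,j-1)$ and $SE=(i,j-1)$. Fomin's local rules (see~\cite[Sec.~2]{kra}; our shapes are the conjugate ones) state the following.
\begin{itemize}
\item[(i)] If $\pi(i)=j$, then $\lambda(NW)=\lambda(SW)=\lambda(NE)$, and $\lambda(SE)$ has one more row, of length $1$.
\item[(ii)] If $\lambda(SW)=\lambda(NE)$ exceeds $\lambda(NW)$ by a box in column $c$, then $\lambda(SE)$ exceeds $\lambda(SW)$ by a box in column $c+1$.
\item[(iii)] Otherwise, $\lambda(NW)+\lambda(SE)=\lambda(SW)+\lambda(NE)$ as vectors.
\end{itemize}
The same rules hold for $\mu$ with $NW$ and $SE$ interchanged.

Case (ii) for $\lambda$ forces $\pi(i)>j$ and $\pi^{-1}(j)<i$, so $\mu$ is then equal at all four corners. Symmetrically, $\lambda$ is equal at all four corners in case (ii) for $\mu$. Thus there are two possibilities. Either $\kappa(NW)+\kappa(SE)=\kappa(SW)+\kappa(NE)$. Or $\kappa(SW)=\kappa(NE)$, and $\kappa(SE)$ and $\kappa(NW)$ arise from this vector by raising and by lowering an entry of the same value. In both cases
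\begin{equation}\label{eq:sort}
\kappa(NW)=\operatorname{sort}\bigl(\kappa(SW)+\kappa(NE)-\kappa(SE)\bigr),
\end{equation}
where $\operatorname{sort}$ is the decreasing rearrangement. The same holds with $NW$ and $SE$ interchanged. So the walk determines every $\kappa(i,j)$, and then $\pi$ by~\eqref{eq:edge}. The map is therefore injective.

By Pieri's rule, the number of walks is the multiplicity of the trivial $GL_d$-module in $(\mathbb{C}^d\otimes(\mathbb{C}^d)^*)^{\otimes n}$. By Schur--Weyl duality this is $\sum(f^\lambda)^2$, summed over partitions of $n$ with at most $d$ rows, where $f^\lambda$ counts standard tableaux. The sum equals $|\Sn_n(\delta_d)|$, so the map is bijective.

If $\pi(i)=i$, the $i$-th step is idle by (i). Conversely, suppose that it is idle. Then~\eqref{eq:edge} with $j=i-1$ gives $\pi(i)\ge i$. By~\eqref{eq:sort}, $\kappa(i-1,i)$ is obtained from $\kappa(i,i)$ by lowering a zero. So~\eqref{eq:edge} with $j=i$ gives $\pi(i)\le i$.
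\end{proof}

In other words, the walk of $\pi$ is the walk of the derangement left after deleting its fixed points, with idle steps inserted in the slots allowed by Observation~\ref{ob:slot}.

\begin{example}
For $d=3$ and $\pi=2431$, the steps are $(1,3)$, $(1,1)$, $(2,2)$, $(3,1)$, and the three inner slots have label $(1,0,-1)$. Only the third step is idle. Deleting it gives the walk of the derangement $231$.
\end{example}

Let $T(\kappa,\kappa')$ be the number of legal steps from $\kappa$ to $\kappa'$. For $\kappa,\kappa'\in L$, we have $T(\kappa,\kappa')=1$ if $\kappa'-\kappa=e_a-e_b$ with $a\ne b$. The diagonal entry $T(\kappa,\kappa)$ is the number of distinct entries of $\kappa$, and all other entries of $T$ vanish. Let $\Pi$ be the diagonal $0$--$1$ matrix marking the vectors with a zero entry. Lemma~\ref{le:bij} gives
\begin{equation}\label{eq:transfer}
A_{n,d}(q)=M^n(0,0),\qquad\text{where } M:=T+v\Pi.
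\end{equation}
The matrix $M$ is symmetric. Every $\kappa\in L$ can be joined to $0$ by steps with $a\neq b$: repeatedly lower the last maximal entry and raise the first minimal one.

\section{Exact enumeration for the pattern $4321$}\label{sec:4321}

In this section $d=3$, so $\kappa\in L$ has a zero entry exactly when $\kappa_2=0$. This line is a mirror of the dihedral group of order $12$, which makes the model solvable. We construct eigenvectors of $M$ in the manner of the Bethe ansatz for three particles with contact interaction~\cite{mcg}. We then extract a coefficient from a signed orbit sum, as in~\cite{gz,bmm}. For other walks with boundary weights solved by orbit sums, see~\cite{bor}.

\subsection{The constant term formula}

Let $W=\Sn_3\times\{1,\iota\}$ act on $\Z^3\cap H$, where $\Sn_3$ permutes the entries and $\iota\nu=-\nu$. It acts on the monomials $x^\nu=x_1^{\nu_1}x_2^{\nu_2}x_3^{\nu_3}$ by $wx^\nu=x^{w\nu}$. Let $\varepsilon(w)$ be the determinant of $w$ on $H$, so that $\varepsilon(\iota)=1$, and put
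$$\Alt f:=\sum_{w\in W}\varepsilon(w)\,wf.$$
Then $\Alt f=0$ whenever $f$ is fixed by a reflection. In particular, $\Alt x^\nu=0$ if $\nu$ has a zero entry or two equal entries. We write $\rho:=(1,0,-1)$, and $r$ for the reflection $\nu\mapsto(-\nu_3,-\nu_2,-\nu_1)$.

Define
$$
E:=\sum_{a,b}\frac{x_a}{x_b},\qquad
P_a:=\sum_b\Bigl(\frac{x_a}{x_b}-\frac{x_b}{x_a}\Bigr),\qquad
G:=(P_1-v)(P_2-v)(-P_3-v).
$$
The polynomial $E$ is $W$-invariant, and $P_1+P_2+P_3=0$. The transposition $(12)$ fixes $G$. The reflection $r$ negates $P_2$ and swaps $P_1$ with $-P_3$.

With $X=x_2/x_1$ and $Y=x_1x_3/x_2^2$, we have $x^{-\rho}=X^2Y$, and direct expansion gives
\begin{gather}
E=\frac{(1+X+X^2Y)(1+XY+X^2Y)}{X^2Y}=1+\frac{(1+X)(1+XY)(1+X^2Y)}{X^2Y},\label{eq:E}\\
P_1-v=\frac{G_1}{X^2Y},\qquad P_2-v=\frac{G_2}{XY},\qquad -P_3-v=\frac{G_3}{X^2Y}.\label{eq:P}
\end{gather}
The Weyl denominator formulas of types $A_2$ and $G_2$ read
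\begin{gather*}
\Delta_0:=\sum_{w\in\Sn_3}\varepsilon(w)x^{w\rho}=\frac{(1-X)(1-XY)(1-X^2Y)}{X^2Y},\\
\Delta:=\Alt x^{(2,1,-3)}=\frac{D}{X^5Y^3}.
\end{gather*}
Hence
\begin{equation}\label{eq:Omega}
\Omega=(E-q)\,\Delta\,x^{-\rho}/G.
\end{equation}

Put $\psi(\nu):=\Alt(Gx^\nu)$. For $\kappa\in L$, let $\varphi(\kappa):=\psi(\kappa+\rho)$ if $\kappa_2\ge0$, and $\varphi(\kappa):=\varphi(r\kappa)$ if $\kappa_2<0$. The next lemma is the reason for this choice of $G$.

\begin{lemma}\label{le:eigen}
For every $\kappa\in L$ we have $E\varphi(\kappa)=\sum_{\kappa'}M(\kappa,\kappa')\varphi(\kappa')$.
\end{lemma}

\begin{proof}
Both $M$ and $\varphi$ are invariant under $r$, so we may assume $\kappa_2\ge0$. Put $\nu=\kappa+\rho$. Since $E$ is invariant,
\begin{equation}\label{eq:free}
E\psi(\nu)=3\psi(\nu)+\sum_{a\ne b}\psi(\nu+e_a-e_b).
\end{equation}
If $\kappa_2=0$, then $(P_2+v)Gx^\nu$ is fixed by $r$. Applying $\Alt$ to it gives
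$$
\sum_{a\ne2}\psi(\nu+e_a-e_2)=v\psi(\nu)+\sum_{b\ne2}\psi(\nu+e_2-e_b).
$$
In this case we use the identity to remove the terms with $b=2$ from~\eqref{eq:free}. It produces the term $v\Pi$ of $M$ and doubles the terms with $a=2$. The doubling agrees with $T$, because the neighbors of $\kappa$ with negative middle entry are the $r$-images of those with positive middle entry.

Every remaining term now has the form $\psi(\kappa'+\rho)$, where $\kappa'=\kappa+e_a-e_b$ and $\kappa'_2\ge0$. If $\kappa'\in L$, this is $\varphi(\kappa')$. Otherwise $\kappa_2'-\kappa_1'$ is $1$ or $2$. Since $(12)$ fixes $G$, the function $\psi$ is antisymmetric in the first two entries. So the term vanishes when the difference is $1$.

The difference is $2$ only if $\kappa_1=\kappa_2$ and $(a,b)=(2,1)$, and then the term is $-\psi(\nu)$. It occurs once if $\kappa_1=\kappa_2>0$, and twice if $\kappa=0$. In every case the coefficient $3$ in~\eqref{eq:free} becomes the number of distinct entries of $\kappa$, which is $T(\kappa,\kappa)$.
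\end{proof}

\begin{lemma}\label{le:origin}
We have $\psi(\rho)=2(E-q)\Delta$.
\end{lemma}

\begin{proof}
The product $x^\rho(P_1-v)(-P_3-v)$ is fixed by $r$. Hence
$$
\psi(\rho)=v^2\Alt(x^\rho P_2)-v\Alt\bigl(x^\rho P_2(P_1-P_3)\bigr)+\Alt(-x^\rho P_1P_2P_3).
$$
Each of the four monomials of $x^\rho P_2$ is fixed by a reflection, so the first term vanishes.

Next, $P_2(P_1-P_3)=P_3^2-P_1^2$, and $r$ swaps these squares. So the second term is $-2v\Alt(x^\rho P_3^2)$. The only terms of $x^\rho P_3^2$ not fixed by a reflection are $2x^{(2,1,-3)}$ and $x^{(1,2,-3)}$. The second term is therefore $-2v\Delta$.

Finally, $P_1P_2P_3$ is symmetric, and $\iota$ negates both it and $\Delta_0$. So the third term is $-2P_1P_2P_3\Delta_0$. By~\eqref{eq:E} and the case $v=0$ of~\eqref{eq:P}, this equals $2(E-1)\Delta$.
\end{proof}

We expand $1/G$ as a Laurent series in $X$ and $Y$ using~\eqref{eq:P}, and write $\CT$ for the constant term.

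\begin{lemma}\label{le:extract}
For $\kappa\in L$, the constant term $\CT\bigl(\varphi(\kappa)x^{-\rho}/G\bigr)$ is $2$ if $\kappa=0$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Again we may assume $\kappa_2\ge0$. Put $\nu=\kappa+\rho$. For $w\in W$, let $\eta=w\nu$ and $\sigma=w(1,1,-1)$. Then $\sigma$ is a nonconstant vector of signs, $\sigma_a\eta_a\ge0$ for all $a$, and $wG=\prod_a(\sigma_aP_a-v)$. The contribution of $w$ is $\varepsilon(w)$ times the coefficient of $x^\rho$ in $x^\eta\,wG/G$. By~\eqref{eq:P}, $wG/G$ is a power series in $X$ and $Y$, so it contains no negative power of $x_3$. There are four cases.
\begin{itemize}
\item If $\sigma_3=1$, then $\eta_3\ge0$, and the contribution is $0$.
\item If $\sigma=(-1,1,-1)$, then $wG/G=-1-2vX^2Y/G_1$. This is a power series in $XY$, $X^2Y$ and $X^3Y$, so it contains no positive power of $x_1$. Since $\eta_1\le0$, the contribution is $0$.
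\item If $\sigma=(1,-1,-1)$, then $wG/G=-1-2vXY/G_2$. Every term other than $-1$ contains a negative power of $x_2$. Since $\eta_2\le0$, the contribution is $-\varepsilon(w)$ if $\eta=\rho$, and $0$ otherwise.
\item If $\sigma=(1,1,-1)$, then $wG=G$. The contribution is $\varepsilon(w)$ if $\eta=\rho$, and $0$ otherwise.
\end{itemize}
Now $\eta=\rho$ holds exactly when $\kappa=0$ and $w\in\{1,r\}$. Each of these two elements contributes $1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:exact}]
Iterating Lemma~\ref{le:eigen} gives the finite sum
$$E^n\varphi(0)=\sum_\kappa M^n(0,\kappa)\varphi(\kappa).$$
Multiply by $x^{-\rho}/G$ and take constant terms. By Lemmas~\ref{le:origin} and~\ref{le:extract}, together with~\eqref{eq:transfer} and~\eqref{eq:Omega},
\begin{equation}\label{eq:CT}
A_{n,3}(q)=\CT(E^n\Omega).
\end{equation}
In view of~\eqref{eq:E}, this is~\eqref{eq:exact}.

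Thus $A_{n,3}(q)$ is the coefficient of $X^{2n}Y^nz^n$ in the rational power series $\Omega/(1-zX^2YE)$. After $Y$ and $z$ are replaced by their squares, these are the even-indexed coefficients of the diagonal. The diagonal of a rational power series is D-finite~\cite{lip}, so the sequence is P-recursive.
\end{proof}

\subsection{The asymptotic constant}

We next move the contour in~\eqref{eq:CT} to the torus $\mathbb{T}=\{|X|=|Y|=1\}$. Integrals over $\mathbb{T}$ are taken with respect to its Haar probability measure, which is $W$-invariant. The $P_a$ are purely imaginary on $\mathbb{T}$, so $G$ has no zero there when $v$ is real and nonzero.

\begin{lemma}\label{le:torus}
For fixed $0\le q<1$,
$$
A_{n,3}(q)=\frac16\int_{\mathbb{T}}\frac{E^n(E-q)^2\,|\Delta|^2}{\prod_a(v^2+|P_a|^2)}+O(8^n).
$$
\end{lemma}

\begin{proof}
Here $-1\le v<0$. Let $c_n(X)$ be the constant term in $Y$ of $E^n\Omega$. It is a rational function of $X$ with no finite poles other than $0$ and possibly $-1$. Take $X=e^{i\theta}$ with $|\theta|<\pi$, and write $c=\cos\theta$ and $s=\sin\theta$. We first locate the zeros of $G$ in $0<|Y|<1$.

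With $U=XY$, the equation $P_2=v$ becomes $U^{-1}-U=v-2is$. Its two roots have product $-1$, so exactly one lies in the unit disc. This root satisfies $|U|>1/4$, and $\operatorname{Re}U<0$ because $v<0$. Hence $t:=U+U^{-1}$ has negative real part, and
$$
|t|^4=(v^2+4c^2)^2+16v^2s^2\le17-8c^2+16c^4\le25.
$$
At this root,
$$E=(1+2c+2c^2)+(1+c)t-isv.$$
As $0<1+2c+2c^2\le5$, we get $|E|\le\sqrt{25+20}+1<8$. The equation $P_1=v$ is treated in the same way, with $U=X^2Y$ and $\theta$ replaced by $-\theta$.

For the last factor, put $h=2\cos(\theta/2)$ and $Z=e^{3i\theta/2}Y$. Then
$$-P_3=h(Z^{-1}-Z),\qquad E=1+h^2+h(Z+Z^{-1}).$$
The root of $-P_3=v$ in the disc has $Z\in(-1,0)$. There $E=1+h^2-\sqrt{4h^2+v^2}$, so $|E|\le5$.

The sum of the residues of $E^n\Omega/Y$ at these points is $O(8^n)$, uniformly in $\theta$. Indeed, near any $X_0\ne-1$ on the unit circle, the poles can be enclosed by fixed small circles on which $|E|<8$. Near $X_0=-1$ this remains true for the first two poles. The third is then simple and close to $Y=0$, and its residue is
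$$\frac{E^n(E-q)\,D}{G_1G_2\sqrt{4h^2+v^2}}=O(5^n).$$
Uniformity follows by compactness.

So $c_n(X)$ is the mean of $E^n\Omega$ over $|Y|=1$, up to an error $O(8^n)$. In particular it is bounded on the unit circle near $-1$, and hence is a Laurent polynomial. Averaging over $|X|=1$ gives
$$A_{n,3}(q)=\int_{\mathbb{T}}E^n\Omega+O(8^n).$$

The product $G\cdot\iota G=\prod_a(v^2-P_a^2)$ is $W$-invariant, and by~\eqref{eq:Omega},
$$
\Omega=\frac{(E-q)\,\Delta\cdot\iota(Gx^\rho)}{\prod_a(v^2-P_a^2)}.
$$
Averaging over $W$ replaces $\iota(Gx^\rho)$ by $\psi(\rho)/12$. Since $\Delta$ is real on $\mathbb{T}$, Lemma~\ref{le:origin} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:const}]
By Weyl's integration formula and the count of walks in Lemma~\ref{le:bij},
$$|\Sn_n(4321)|=\frac16\int_{\mathbb{T}}E^n|\Delta_0|^2.$$
On $\mathbb{T}$ we have $0\le E\le9$, with $E=9$ only at $X=Y=1$. Near this point write $x_a=e^{i\theta_a}$ with $\theta\in H$. To leading order,
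$$
E\approx9e^{-|\theta|^2/3},\qquad|\Delta_0|^2\approx\prod_{a<b}(\theta_a-\theta_b)^2,\qquad|\Delta/\Delta_0|^2\approx3^6(\theta_1\theta_2\theta_3)^2.
$$
By Lemma~\ref{le:torus} and Laplace's method, $A_{n,3}(q)/|\Sn_n(4321)|$ is asymptotic to $3^6(9-q)^2v^{-6}m_n$. Here $m_n$ is the mean of $(\theta_1\theta_2\theta_3)^2$ for the density on $H$ proportional to $e^{-n|\theta|^2/3}\prod_{a<b}(\theta_a-\theta_b)^2$.

In suitable polar coordinates $(u,\phi)$, the product $\prod_{a<b}(\theta_a-\theta_b)^2$ is proportional to $u^6\cos^23\phi$, and $(\theta_1\theta_2\theta_3)^2=u^6\sin^2(3\phi)/54$. Therefore
$$
m_n=\frac1{54}\cdot\Bigl(\frac3{2n}\Bigr)^3(8\cdot10\cdot12)\cdot\frac14=\frac{15}{n^3}.
$$
This proves the first assertion. The second follows from Regev's formula~\cite{reg}
$$|\Sn_n(4321)|\sim\frac{81\sqrt3}{16\pi}\cdot\frac{9^n}{n^4}.\qedhere$$
\end{proof}

\begin{remark}
The polynomials $A_{n,3}(q)$ have nonnegative coefficients, so Vitali's theorem allows us to compare coefficients in Theorem~\ref{th:const}. For fixed $j$, the number of $4321$-avoiding permutations with exactly $j$ fixed points is asymptotic to $A_{n,3}(0)\cdot[q^j]\,(1-q/9)^2(1-q)^{-6}$.
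\end{remark}

\section{Decreasing patterns of arbitrary length}\label{sec:long}

\subsection{Derangements and weights $q<1$}

Fix $d\ge2$ and $0\le q<1$. Write $p=p_d$ and $\alpha=p+(d-1)/2$. Note that $p\ge1$, since each $K_j$ lies in a half-space. The letter $C$ denotes constants depending only on $d$ and $q$.

Let $S_m$ be the random walk on $\Z^d\cap H$ whose steps $(a,b)$ are independent and uniform in $[d]^2$. It is symmetric and aperiodic, and its covariance on $H$ is scalar. Kill the walk at the first illegal step, and with probability $1-q$ at each idle step. Let $\zeta$ be the index of the fatal step. The killed walk has the symmetric kernel $R:=M/d^2$, so
$$A_{n,d}(q)=d^{2n}R^n(0,0).$$
The local limit theorem for the free walk gives $R^m(x,y)\le Cm^{-(d-1)/2}$.

Let $\B\subseteq L$ be the set of vectors having a zero entry or two equal entries. The other vectors of $L$ are the lattice points of the cones $K_j$. A step within one cone is never fatal. An entry changes by at most $1$ in a step, so a surviving walk cannot pass from one cone to another without visiting $\B$.

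Our plan is to show that the walk visits $\B$ essentially only near its two ends. In between, the following result applies.

\begin{theorem}[Denisov and Wachtel~{\cite[Thms.~1, 3 and 6]{dw1}}, \cite{dw2}]\label{th:dw}
Let $K$ be one of the convex cones $K_j$, and let $\tau$ be the exit time of the free walk from $K$. There are a positive function $V$ and constants $c_1,c_2>0$ such that, for fixed lattice points $x,y\in K$,
\begin{align*}
\Prob_x(\tau>m)&\sim c_1V(x)\,m^{-p(K)/2},\\
\Prob_x(\tau>m,\,S_m=y)&\sim c_2V(x)V(y)\,m^{-p(K)-(d-1)/2}.
\end{align*}
Moreover, the law of $S_m/\sqrt m$ given $\tau>m$ converges to a law with positive density on $K$.
\end{theorem}

In general, $V$ is positive at the points from which the walk can reach the far interior of the cone. Here this includes every lattice point $x\in K$. Indeed, any lattice point $z\in K$ is reached from $0$ by a walk in the closure of $K$, and repeating this walk from $x$ leads to $x+z,x+2z,\ldots$ within $K$.

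\begin{lemma}\label{le:one}
For $m\ge1$,
\begin{align}
\Prob_x(\zeta>m)&\le Cm^{-1/2}&&(x\in\B),\label{eq:a}\\
\Prob_x(\zeta>m,\,S_m\in\B)&\le Cm^{-1}&&(x\in L).\label{eq:b}
\end{align}
\end{lemma}

\begin{proof}
The set $\B$ is the union of the zero sets of the linear forms $f(x)=x_a$ and $f(x)=x_a-x_{a+1}$. For each of these, $f(S_m)$ is a symmetric aperiodic walk on $\Z$ with bounded steps. We retain only one cause of death. For $f=x_a$, we kill with probability $1-q$ when the step $(a,a)$ is taken while $f=0$. For $f=x_a-x_{a+1}$, we kill when $f$ becomes negative. This gives a one-dimensional chain with a symmetric kernel $Q$, whose lifetime $\zeta'$ can be coupled so that $\zeta'\ge\zeta$.

At each visit to $0$, this chain is killed with probability at least $(1-q)/d^2$. So the expected number of visits is bounded. The time from one visit until the next visit or death exceeds $m$ with probability $O(m^{-1/2})$, by the classical estimate for one-dimensional walks. Hence $\Exp_0\min(\zeta',m)\le C\sqrt m$, and Markov's inequality gives~\eqref{eq:a}.

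By symmetry of $Q$, for $m\ge2$,
$$
Q^m(y,0)\le\max_zQ^{\lceil m/2\rceil}(y,z)\cdot\sum_zQ^{\lfloor m/2\rfloor}(0,z)\le C/m.
$$
Summing over the forms $f$ gives~\eqref{eq:b}.
\end{proof}

For $x\in\B$, put $g_m(x):=\Prob_x(\zeta>m;\ S_1,\ldots,S_m\notin\B)$.

\begin{lemma}\label{le:two}
For $x\in\B$ and $m\ge1$, we have $g_m(x)\le C(1+|x|)^{p-1/2}m^{-p/2}$.
\end{lemma}

\begin{proof}
We first show that, for all lattice points $y$ of $K=K_j$,
\begin{equation}\label{eq:unif}
\Prob_y(\tau>m)\le C(1+|y|)^pm^{-p/2}.
\end{equation}
Fix a lattice point $y_0\in K$. By Theorem~\ref{th:dw}, for every large integer $u$, the walk from $y_0$ has probability at least $C^{-1}u^{-p(K)}$ of staying in $K$ for $u^2$ steps and ending at distance more than $u$ from $\partial K$. If $u\ge|y|$, such an endpoint lies in $y+K$. Since $K+K\subseteq K$, we obtain
$$
C^{-1}u^{-p(K)}\,\Prob_y(\tau>m)\le\Prob_{y_0}(\tau>m)\le Cm^{-p(K)/2}.
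$$
This is~\eqref{eq:unif} with $p(K)$ in place of $p$. It implies~\eqref{eq:unif}, because $p\le p(K)$ and probabilities are at most $1$.

Now let $u=\lceil1+|x|\rceil$. If $m<2u^2$, then~\eqref{eq:a} gives
$$g_m(x)\le Cm^{-1/4}\le Cu^{p-1/2}m^{-p/2}.$$
If $m\ge2u^2$, apply the Markov property at time $u^2$, followed by~\eqref{eq:unif}, the Cauchy--Schwarz inequality and~\eqref{eq:a}:
$$
g_m(x)\le Cm^{-p/2}\bigl(\Exp_x(1+|S_{u^2}|)^{2p}\bigr)^{1/2}\,\Prob_x(\zeta>u^2)^{1/2}\le Cm^{-p/2}u^{p-1/2}.\qedhere
$$
\end{proof}

The gain of $1/2$ in the exponent of $1+|x|$ is what makes late visits to $\B$ negligible. Put
$$
s(n):=\Prob_0(\zeta>n),\qquad b_k:=\sum_{x\in\B}R^k(0,x)(1+|x|)^{p-1/2}.
$$

\begin{lemma}\label{le:three}
We have $s(n)\le Cn^{-p/2}$ and $\sum_kb_k<\infty$.
\end{lemma}

\begin{proof}
Let $N_n:=\max_{k\le n}(k+1)^{p/2}s(k)\ge1$. The Markov property at time $\lfloor k/2\rfloor$ and~\eqref{eq:b} give
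\begin{equation}\label{eq:hit}
\Prob_0(\zeta>k,\,S_k\in\B)\le CN_nk^{-1-p/2}\qquad(1\le k\le n).
\end{equation}
Choose $\beta>1/2$ with $\beta(p-1/2)\le p/2-1/8$. Always $|S_k|\le2k$, and by Hoeffding's inequality $\Prob_0(|S_k|>k^\beta)$ decays faster than any power of $k$. Hence
\begin{equation}\label{eq:bk}
b_k\le CN_nk^{-9/8}\qquad(1\le k\le n).
\end{equation}

Decompose a surviving walk of length $n$ at the time $k$ of its last visit to $\B$, which exists since $0\in\B$. For $k\le n/2$ use Lemma~\ref{le:two}, and for $k>n/2$ use~\eqref{eq:hit} and~\eqref{eq:a}. This gives
$$
s(n)\le Cn^{-p/2}\sum_{k\le n/2}b_k+CN_nn^{-1-p/2}\sum_{n/2<k\le n}(n-k+1)^{-1/2}.
$$
By~\eqref{eq:bk}, for any $k_0\ge1$,
$$
(n+1)^{p/2}s(n)\le C\sum_{k\le k_0}b_k+CN_n\bigl(k_0^{-1/8}+n^{-1/2}\bigr).
$$
Fix $k_0$ large. For all large $n$, the right-hand side is then at most a constant plus $N_n/2$. Since $N_n$ is nondecreasing, it follows that $N_n$ is bounded. This proves the first assertion, and~\eqref{eq:bk} proves the second.
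\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:all}]
We must show that $n^\alpha R^n(0,0)$ has a positive finite limit. Let $m=\lfloor n/9\rfloor$. By symmetry of $R$, for all $x$ and all $k\ge2m$,
$$
R^k(x,0)=\sum_yR^{k-m}(x,y)R^m(0,y)\le Cn^{-(d-1)/2}s(m).
$$

Consider first the walks that visit $\B$ at some time in $(n/3,2n/3)$. Such a walk survives the first $\lfloor n/3\rfloor$ steps, survives $m$ steps after its first visit in this interval, and then has at least $2m$ steps left. By~\eqref{eq:a} and Lemma~\ref{le:three}, the total weight of these walks is at most
$$
s(\lfloor n/3\rfloor)\cdot Cn^{-1/2}\cdot Cn^{-(d-1)/2}s(m)=O(n^{-\alpha-1/2}).
$$

For $x,y\in\B$, let $g_t(x,y)$ be the $R$-weight of the walks of length $t$ from $x$ to $y$ with no intermediate visit to $\B$. The remaining walks have total weight
\begin{equation}\label{eq:main}
\sum_{k,l\le n/3}\ \sum_{x,y\in\B}R^k(0,x)\,g_{n-k-l}(x,y)\,R^l(0,y).
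\end{equation}
Cutting a walk into three parts, and using symmetry and Lemma~\ref{le:two}, we get for $t\ge3$
$$
g_t(x,y)\le Cg_{\lfloor t/3\rfloor}(x)\,t^{-(d-1)/2}\,g_{\lfloor t/3\rfloor}(y)\le C\bigl((1+|x|)(1+|y|)\bigr)^{p-1/2}t^{-\alpha}.
$$
After its first and last steps are removed, a walk counted by $g_t(x,y)$ is a free walk staying in one cone $K_j$. By Theorem~\ref{th:dw}, $t^\alpha g_t(x,y)$ therefore converges for fixed $x$ and $y$. Since $n-k-l\ge n/3$ and $\sum_kb_k<\infty$, dominated convergence shows that $n^\alpha$ times~\eqref{eq:main} has a finite limit.

To see that the limit is positive, take a lattice point $z$ in a cone with $p(K_j)=p$, and $k$ with $R^k(0,z)>0$. Then
$$
R^n(0,0)\ge R^k(0,z)^2\,\Prob_z(\tau>n-2k,\,S_{n-2k}=z),
$$
and the right-hand side is of order $n^{-\alpha}$ by Theorem~\ref{th:dw}.
\end{proof}

\subsection{Weights $q>1$}

When $v>0$, it pays for the walk to stay near a hyperplane on which fixed points can be inserted.

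\begin{proof}[\bf Proof of Proposition~\ref{pr:growth}]
Define $y\in(0,1)$ by $v=(d-1)(y^{-1}-y)$, and put
$$
\gamma:=(d-1)^2+1+(d-1)(y+y^{-1}).
$$
This is the number in the statement, and $\gamma>d^2$. The function $h(\kappa):=y^{|\kappa_2|}$ satisfies
\begin{equation}\label{eq:pin}
\sum_{a,b}h(\kappa+e_a-e_b)+v\,\mathbf{1}_{\{\kappa_2=0\}}h(\kappa)=\gamma h(\kappa).
\end{equation}
If $d=3$, then $\Pi$ marks exactly the vectors with $\kappa_2=0$. So $Mh\le\gamma h$, and $A_{n,3}(q)\le\gamma^n$.

For every $d\ge3$ the limit exists, since $M^n(0,0)$ is positive and supermultiplicative. Choose a smooth function $F\ge0$ on $H$, compactly supported in $x_1>\cdots>x_d$, that is nonzero at some point with $x_2=0$. Such a point exists because $d\ge3$. Put $f(\kappa)=h(\kappa)F(\kappa/u)$, where $u$ is large. All steps are legal on the support of $f$, so~\eqref{eq:pin} gives
$$
\langle f,Mf\rangle\ge\gamma\langle f,f\rangle-O(u^{d-3}),
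$$
while $\langle f,f\rangle$ is of order $u^{d-2}$.

Given $0<\gamma'<\gamma$, we may thus fix $u$ with $\langle f,Mf\rangle\ge\gamma'\langle f,f\rangle$. As $M$ is bounded and symmetric, $\langle f,M^{2n}f\rangle\ge(\gamma')^{2n}\langle f,f\rangle$. The finitely many points of the support of $f$ can be joined to $0$ by walks of a common length $k$, using the loop at $0$ if necessary. Hence $M^{2n+2k}(0,0)$ is at least a positive constant times $(\gamma')^{2n}$. Letting $\gamma'$ tend to $\gamma$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bor} N.~R. Beaton, A.~L. Owczarek and A.~Rechnitzer, Exact solution of some quarter plane walks with interacting boundaries, \emph{Electron. J. Combin.} 26 (2019).

\bibitem{bs} N.~Blitvi\'c and E.~Steingr\'imsson, Permutations, moments, measures, \emph{Trans. Amer. Math. Soc.} 374 (2021).

\bibitem{bmm} M.~Bousquet-M\'elou and M.~Mishna, Walks with small steps in the quarter plane, \emph{Contemp. Math.} 520 (2010), 1--39.

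\bibitem{bmp} S.~Burrill, M.~Mishna and J.~Post, On $k$-crossings and $k$-nestings of permutations, \emph{Proceedings of FPSAC 2010}.

\bibitem{cp} A.~Chelikavada and H.~Panzo, Limit theorems for fixed point biased permutations avoiding a pattern of length three, arXiv:2311.04623.

\bibitem{dw1} D.~Denisov and V.~Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015), 992--1044.

\bibitem{dw2} D.~Denisov and V.~Wachtel, Alternative constructions of a harmonic function for a random walk in a cone, \emph{Electron. J. Probab.} 24 (2019); arXiv:1805.01437.

\bibitem{eli} S.~Elizalde, Fixed points and excedances in restricted permutations, \emph{Electron. J. Combin.} 18(2), P29.

\bibitem{fhl} S.~Fu, G.-N. Han and Z.~Lin, $k$-arrangements, statistics and patterns, arXiv preprint, May 2020.

\bibitem{ges} I.~M. Gessel, Symmetric functions and P-recursiveness, \emph{J. Combin. Theory Ser. A} 53 (1990), 257--285.

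\bibitem{gz} I.~M. Gessel and D.~Zeilberger, Random walk in a Weyl chamber, \emph{Proc. Amer. Math. Soc.} 115 (1992), 27--31.

\bibitem{hrs1} C.~Hoffman, D.~Rizzolo and E.~Slivken, Pattern-avoiding permutations and Brownian excursion, Part II: Fixed points, arXiv:1506.04174.

\bibitem{hrs2} C.~Hoffman, D.~Rizzolo and E.~Slivken, Fixed points of 321-avoiding permutations, arXiv:1607.08742.

\bibitem{hrs3} C.~Hoffman, D.~Rizzolo and E.~Slivken, Scaling limits of permutations avoiding long decreasing sequences, arXiv:1911.04982.

\bibitem{kra} C.~Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} 37 (2006), 404--431.

\bibitem{lip} L.~Lipshitz, The diagonal of a D-finite power series is D-finite, \emph{J. Algebra} 113 (1988), 373--378.

\bibitem{mcg} J.~B. McGuire, Study of exactly soluble one-dimensional $N$-body problems, \emph{J. Math. Phys.} 5 (1964), 622--636.

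\bibitem{mrs} S.~Miner, D.~Rizzolo and E.~Slivken, Asymptotic distribution of fixed points of pattern-avoiding involutions, arXiv:1705.04801.

\bibitem{pr} J.~Park and D.~Rizzolo, Limit theorems for fixed point biased pattern avoiding involutions, arXiv:2512.25006.

\bibitem{prw} S.~Pfannerer, M.~Rubey and B.~Westbury, Promotion on oscillating and alternating tableaux and rotation of matchings and permutations, arXiv:1804.06736.

\bibitem{reg} A.~Regev, Asymptotic values for degrees associated with strips of Young diagrams, \emph{Adv. Math.} 41 (1981), 115--136.

\bibitem{rsz} A.~Robertson, D.~Saracino and D.~Zeilberger, Refined restricted permutations, \emph{Ann. Comb.} 6 (2002), 427--444.

\bibitem{ste} J.~R. Stembridge, Rational tableaux and the tensor algebra of $gl_n$, \emph{J. Combin. Theory Ser. A} 46 (1987), 79--120.

\bibitem{vat} V.~Vatter, An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting, \emph{Discrete Math. Theor. Comput. Sci.} 28:1 (2026); arXiv:2602.16355.

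\end{thebibliography}

\end{document}
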